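\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Homogeneity of Nilpotent Groups and Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable structure is homogeneous if each isomorphism between finitely generated substructures is induced by an automorphism. Cherlin and Felgner classified the homogeneous solvable groups apart from those of class 2 and exponent 4, of which there are continuum many. We classify these remaining groups, and so complete the solvable case. The infinite non-abelian ones are in explicit bijection with the antichains of finite 2-groups whose elements of order at most 2 form a central Frattini subgroup and which have no quotient $C_4$ or $D_8$. The same method classifies the infinite homogeneous nil rings of prime characteristic. As an application, we determine the periodic homogeneous inverse semigroups with nilpotent maximal subgroups.
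\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{homogeneous} if each isomorphism between two of its finitely generated substructures is the restriction of an automorphism. For uniformly locally finite structures in a finite signature, this is equivalent to quantifier elimination. Classifications are known for graphs \cite{LW}, directed graphs \cite{Ch} and finite groups \cite{CF00,Li}. Quinn-Gregson began the study of homogeneous inverse semigroups in \cite{QG}, where the periodic commutative ones are determined, and classified the homogeneous completely simple semigroups modulo groups in \cite{QG2}. In both settings the maximal subgroups are homogeneous, so the results can only be as explicit as our knowledge of homogeneous groups.

That knowledge has a gap already for nilpotent groups. Cherlin and Felgner \cite{CF91} classified the homogeneous solvable groups up to the determination of those of class 2 and exponent 4, and Saracino and Wood \cite{SW82} constructed $2^{\aleph_0}$ groups of this last type. The position for rings is similar. Berline and Cherlin reduced the classification of rings of prime characteristic with quantifier elimination to the case of nil rings, and constructed $2^{\aleph_0}$ of these \cite{BC1,BC2}. Commutative examples followed in \cite{SW84}, and Cherlin, Saracino and Wood \cite{CSW} placed the constructions for groups and rings in a common framework. These families have been regarded as evidence that no classification is possible in the nilpotent case; see the introductions of \cite{SW84} and \cite{CF00}.

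Our aim is to give such a classification. Call a non-trivial finite 2-group \emph{irreducible} if its elements of order at most 2 are central and form its Frattini subgroup, and if it has no quotient isomorphic to $C_4$ or to the dihedral group $D_8$ of order 8. Let $\cF$ be a set of irreducible groups, none of which embeds in another. The finite groups of exponent dividing 4 with central involutions and no subgroup in $\cF$ have a Fra\"iss\'e limit $G(\cF)$. We prove that
\begin{quote}
\emph{every infinite non-abelian homogeneous nilpotent group of exponent $4$ is isomorphic to $G(\cF)$ for exactly one $\cF$.}
\end{quote}
Together with \cite{CF91}, this completes the classification of the countable homogeneous solvable groups. The answer has the same form as for directed graphs, where Henson's continuum of examples \cite{He} is parametrised by antichains of finite tournaments and occurs as one family in Cherlin's list \cite{Ch}. For nil rings of prime characteristic we obtain finitely many families of this form, including Hermitian ones.

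The passage from groups and rings to quadratic maps, the free amalgamation of such maps, and the use of forbidden antichains to produce examples all come from \cite{BC2,SW82,SW84,CSW}. What is new is the converse: homogeneity \emph{forces} free amalgamation, and irreducible substructures are the only ones which can be forbidden.

In Section 2 we describe the linear algebra common to groups and rings, and construct the examples. Section 3 proves that there are no others, the central step being Proposition \ref{key}. Groups are classified in Section 4 and nil rings in Section 5. In Section 6 we return to inverse semigroups. Throughout, structures are countable and maps are written on the left. An \emph{antichain} is a set of isomorphism types of finite structures, none of which embeds in another. For Fra\"iss\'e's Theorem we refer to \cite[Chapter 7]{Ho}.

\section{Basics of quadratic systems}

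Fix a prime $p$, and let $\F$ be the field with $p$ elements. We treat three \emph{kinds} of system at once. Groups require only the symmetric kind with $p=2$. Each kind has a field $\K$, and assigns two $\F$-spaces $T(V)$ and $V^\sharp$ to every $\K$-space $V$:
\begin{center}
\begin{tabular}{l|lll}
kind & $\K$ & $T(V)$ & $V^\sharp$\\ \hline
symmetric & $\F$ & symmetric matrices & $\{(u,u):u\in V\}$\\
Hermitian & $\F_{p^2}$ & Hermitian matrices & $\{(u,u):u\in V\}$\\
bilinear & $\F$ & all matrices & $V\times V$
\end{tabular}
\end{center}
To be precise, put $\bar c=c^p$ for $c\in\K$, and let $V\otimes V$ be the tensor product over $\K$ in which $(cu)\otimes x=c(u\otimes x)=u\otimes(\bar cx)$. A basis of $V$ identifies it with a space of finitely supported matrices. In the bilinear kind $T(V)=V\otimes V$. In the other kinds $T(V)$ consists of the tensors fixed by $u\otimes x\mapsto x\otimes u$, and is spanned over $\F$ by the tensors $v\otimes v$. If $U$ is a $\K$-subspace of $V$ and $x\notin U$, then in every kind
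\begin{equation}\label{split}
T(U+\K x)=T(U)\oplus\{u\otimes x+x\otimes u':(u,u')\in U^\sharp\}\oplus\F(x\otimes x),
\end{equation}
and the middle summand is a copy of $U^\sharp$.

\begin{definition}
A \emph{system} $M=(V,W,\mu)$ consists of a $\K$-space $V$, an $\F$-space $W$ and an $\F$-linear map $\mu:T(V)\to W$ such that
\[ q(v):=\mu(v\otimes v)\neq0\quad\text{for all }v\neq0. \]
For a $\K$-subspace $U$ we write $W[U]=\mu(T(U))$. A \emph{subsystem} is a pair of subspaces $(U,W_0)$ with $W[U]\subseteq W_0$. An \emph{embedding} is a pair of injective linear maps commuting with $\mu$.
\end{definition}

Systems of a given kind are locally finite two-sorted structures. The signature consists of the vector space operations together with $q$ or, in the bilinear kind, the product $\mu(u\otimes x)$. For $t=(u,u')\in V^\sharp$ and $x\in V$ we put
\[ t\circ x=\mu(u\otimes x+x\otimes u'),\qquad b(u,x)=(u,u)\circ x=q(u+x)-q(u)-q(x). \]
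Both maps are $\F$-bilinear. By \eqref{split}, the restriction of $\mu$ to $T(U+\K x)$ is determined by its restriction to $T(U)$, the map $t\mapsto t\circ x$ on $U^\sharp$, and $q(x)$.

\begin{lemma}\label{chev}
If $L$ is an $\F$-subspace of $V$ and $q(L)$ lies in a finite subspace $W_0$ of $W$, then $L$ is finite.
\end{lemma}

\begin{proof}
On $L$, the map $q$ is given by $d=\dim W_0$ quadratic forms over $\F$ with no common non-trivial zero. Chevalley's Theorem gives $\dim_\F L\leq2d$.
\end{proof}

Given $\K$-linear maps $f,g:V\to\K$, let $f\otimes g$ be the linear map sending $u\otimes x$ to $f(u)\overline{g(x)}$.

\begin{definition}
Let $M=(V,W,\mu)$ be a system with $V\neq0$.
\begin{enumerate}
\item $M$ has \emph{infinite rank} if $t\circ V$ is infinite for every non-zero $t\in V^\sharp$.
\item $M$ is \emph{irreducible} if it is finite, $W=W[V]$, and there are no non-zero $\K$-linear maps $f,g:V\to\K$, equal or distinct, such that $f\otimes g$ and $g\otimes f$ both vanish on $\ker\mu$.
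\end{enumerate}
\end{definition}

The next construction is the free amalgam of \cite{CSW}, written so as to cover all three kinds.

\begin{lemma}\label{free}
Let $B_1$ and $B_2$ be finite systems with a common subsystem $A$. Then $B_1$ and $B_2$ may be amalgamated over $A$ in a finite system, each irreducible subsystem of which lies in $B_1$ or in $B_2$.
\end{lemma}

\begin{proof}
Let $A=(V_0,W_0)$ and $B_i=(V_i,W_i,\mu_i)$, and write $V_i=V_0\oplus V_i'$. Put $V=V_0\oplus V_1'\oplus V_2'$ and $X=T(V)\cap(V_1'\otimes V_2'+V_2'\otimes V_1')$. Then
\[ T(V)=(T(V_1)+T(V_2))\oplus X,\qquad T(V_1)\cap T(V_2)=T(V_0). \]
Let $W=(W_1\oplus_{W_0}W_2)\oplus X$, and let $\mu$ be $\mu_i$ on $T(V_i)$ and the identity on $X$. If $v\notin V_1\cup V_2$, then $v\otimes v$ has non-zero component in $X$. Hence $(V,W,\mu)$ is a system.

Suppose that a subspace $U$ lies in neither $V_1$ nor $V_2$. Choose $f$ vanishing on $V_1$ and $g$ vanishing on $V_2$, with neither vanishing on $U$. Then $f\otimes g$ and $g\otimes f$ vanish on $T(V_1)+T(V_2)$, which contains $\ker\mu$. Thus $(U,W[U])$ is not irreducible.
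\end{proof}

For an antichain $\cF$ of irreducible systems of one kind, let $\cK(\cF)$ be the class of finite systems of that kind in which no member of $\cF$ embeds.

\begin{proposition}\label{exist}
The class $\cK(\cF)$ is a Fra\"iss\'e class. Its limit $M(\cF)$ has infinite rank and determines $\cF$.
\end{proposition}

\begin{proof}
The class is hereditary and contains the zero system. Lemma \ref{free} gives amalgamation and joint embedding. The antichain $\cF$ consists of the minimal irreducible systems which do not embed in $M(\cF)$.

A system $(\K x,\F q(x))$ has $\ker\mu=0$, and so belongs to $\cK(\cF)$. Let $(U,W_0)$ be a finite subsystem of $M(\cF)$. Its free amalgam with $(\K x,\F q(x))$ over the zero system embeds in $M(\cF)$ over $(U,W_0)$. In this amalgam $t\circ x\notin W_0$ for each non-zero $t\in U^\sharp$. Since $W_0$ may be taken arbitrarily large, $M(\cF)$ has infinite rank.
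\end{proof}

\section{Properties of homogeneity}

For a homogeneous system $M=(V,W,\mu)$, we write $\Gamma$ for its automorphism group and $\Gamma_A$ for the pointwise stabiliser of a subsystem $A$.

\begin{lemma}\label{trans}
Let $M$ be homogeneous, with $V\neq0$ and $W$ infinite.
\begin{enumerate}
\item $\Gamma$ is transitive on $V\setminus\{0\}$, and $q$ is surjective.
\item If $A=(U,W_0)$ is a finite subsystem, then $\Gamma_A$ is transitive on $W\setminus W_0$. In particular, every finite $\Gamma_A$-invariant subset of $W$ lies in $W_0$.
\item Either $b=0$, or $b(u,V)=W$ for all $u\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsystems $(\K v,\F q(v))$ with $v\neq0$ are isomorphic, with the vectors $v$ corresponding. Likewise the subsystems $(U,W_0+\F w)$ with $w\notin W_0$ are isomorphic over $A$. This gives (ii) and the first part of (i). The surjectivity of $q$ follows from (ii) with $A=0$.

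By (ii), the subspace $b(u,V)$ either equals $W$ or lies in $\F q(u)$. By (i), the same alternative holds for all $u\neq0$. Assume the second, so that $b(u,x)\in\F q(u)\cap\F q(x)$ for all $u,x$. Suppose that $w=b(u,x)\neq0$. Then $q(u),q(x)\in\F w$. Choose $y$ with $q(y)\notin\F w$, so that $b(u,y)=b(x,y)=0$. Now $b(u+y,x)=w$, whence $q(u)+q(y)=q(u+y)\in\F w$, a contradiction.
\end{proof}

\begin{notation}
For the rest of this section $M$ is a homogeneous system of infinite rank. In particular, $V$ and $W$ are infinite. For a $\K$-subspace $U$, let $C(U)=\{y\in V:U^\sharp\circ y=0\}$.
\end{notation}

We first show that the products of a new vector with a finite subspace may be prescribed at will.

\begin{lemma}\label{prescribe}
Let $U\leq V$ and $W_0\leq W$ be finite subspaces, and let $\delta:U^\sharp\to W$ be $\F$-linear. Then there exists $y\in V$ such that $t\circ y=\delta(t)$ for all $t\in U^\sharp$, and $q(y)\notin W_0$.
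\end{lemma}

\begin{proof}
We begin by ignoring the condition on $q(y)$. Let $W_1=W[U]+\delta(U^\sharp)$. For each non-zero $t\in U^\sharp$, the subgroup $\{x:t\circ x\in W_1\}$ has infinite index in $V$. A group is not a finite union of subgroups of infinite index \cite{Ne}, so there is an $x$ lying in none of them. The map which fixes $U$ and $W_1$ pointwise and sends $t\circ x$ to $t\circ x+\delta(t)$ is then an automorphism of the subsystem $(U,W_1\oplus(U^\sharp\circ x))$. Extend it to $\gamma\in\Gamma$, and put $y=\gamma x-x$. As $\gamma$ fixes $U$, we have
\[ t\circ y=\gamma(t\circ x)-t\circ x=\delta(t)\qquad(t\in U^\sharp). \]

Next, $C(U')$ is infinite for every finite $U'$. Indeed, pick $u\notin U'$ and apply the previous paragraph to $U'+\K u$, with a map vanishing on $U'^\sharp$ and taking an arbitrary value at $(u,u)$. By Lemma \ref{chev} there is therefore some $z\in C(U+\K y)$ with $q(z)\notin W_0+\F q(y)$. Since $q(y+z)=q(y)+q(z)$, the vector $y+z$ has both required properties.
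\end{proof}

\begin{lemma}\label{orbit}
If $A=(U,W_0)$ is a finite subsystem and $v\in V\setminus U$, then the orbit $\Gamma_Av$ is infinite.
\end{lemma}

\begin{proof}
Pick $w\notin W_0$. By Lemma \ref{prescribe}, applied to $U+\K v$, there exists $y\in C(U)$ with $b(v,y)=w$ and $q(y)\notin W_0+\F w$. Then $B=(U+\K y,W_0+\F q(y))$ is a subsystem which contains $A$ but not $w$. Hence $\Gamma_Bw$ is infinite. Since $\gamma w=b(\gamma v,y)$ for $\gamma\in\Gamma_B$, the orbit $\Gamma_Bv$ is infinite too.
\end{proof}

We call $v$ a \emph{point over} $A=(U,W_0)$ if $v\notin U$ and $W[U+\K v]\subseteq W_0$. In this case every $v'\in\Gamma_Av$ is a point over $A$, with $q(v')=q(v)$ and $v'-v\in C(U)$.

\begin{lemma}\label{diff}
Let $v$ be a point over a finite subsystem $A=(U,W_0)$, and let $y\in C(U)$ satisfy $q(y)\notin W_0$. Then there exists $v'$ such that both $v'$ and $v'+y$ lie in $\Gamma_Av$.
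\end{lemma}

\begin{proof}
Let $S=\Gamma_Av$, so that $q(S)\subseteq W_0$. If also $b(S,S)\subseteq W_0$, then $q$ maps the $\F$-span of $S$ into $W_0$, contrary to Lemmas \ref{chev} and \ref{orbit}. So there are $v_1,v_2\in S$ with $b(v_1,v_2)\notin W_0$. Their difference $y_0=v_2-v_1$ lies in $C(U)$, and $q(y_0)\notin W_0$. By \eqref{split} there is an isomorphism
\[ (U+\K y_0,W_0+\F q(y_0))\longrightarrow(U+\K y,W_0+\F q(y)) \]
which fixes $A$ and sends $y_0$ to $y$. Extend it to $\gamma\in\Gamma_A$, and take $v'=\gamma v_1$.
\end{proof}

We can now show that any two points may be amalgamated freely inside $M$.

\begin{proposition}\label{key}
Let $v$ and $x$ be points over a finite subsystem $A=(U,W_0)$. Then there exists $v'\in\Gamma_Av$ such that $t\circ v'\notin W_0$ for every non-zero $t\in(\K x)^\sharp$.
\end{proposition}

\begin{proof}
For each such triple $(A,v,x)$, put
\[ N_A(v,x)=\{t\in(\K x)^\sharp:t\circ v\in W_0\},\qquad n(A,v,x)=\min_{v'\in\Gamma_Av}\dim_\F N_A(v',x). \]
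These dimensions are at most 2. Choose a triple for which $n=n(A,v,x)$ is as large as possible. We must show that $n=0$.

By Lemma \ref{prescribe}, applied to $U+\K x$, there exists $y\in C(U)$ with $q(y)\notin W_0$ and
\begin{equation}\label{gen}
t\circ y\notin W_0\quad\text{for all non-zero }t\in(\K x)^\sharp.
\end{equation}
By Lemma \ref{diff} we may replace $v$ by another member of its orbit, and so assume that $v+y\in\Gamma_Av$. Let
\[ B=(U+\K y,W_1),\qquad W_1=W_0+W[U+\K y+\K v]+W[U+\K y+\K x]. \]
As $q(y)\notin W_0$, the vector $y$ lies in neither $U+\K v$ nor $U+\K x$. Hence $v,x\notin U+\K y$, and so $v$ and $x$ are points over $B$. By the maximality of $n$, there exists $\gamma\in\Gamma_B$ such that $N=N_B(\gamma v,x)$ has dimension at most $n$.

Put $v'=\gamma v$. Both $v'$ and $v'+y=\gamma(v+y)$ lie in $\Gamma_Av$, so the spaces $N_A(v',x)$ and $N_A(v'+y,x)$ have dimension at least $n$. Both spaces are contained in $N$, since $W_1$ contains $W_0$ and $(\K x)^\sharp\circ y$. They are therefore both equal to $N$, and $\dim N=n$. For $t\in N$ we now have
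\[ t\circ y=t\circ(v'+y)-t\circ v'\in W_0, \]
and so $t=0$ by \eqref{gen}. Thus $n=0$.
\end{proof}

\begin{theorem}[Classification Theorem for systems]\label{systems}
In each kind, the homogeneous systems of infinite rank are, up to isomorphism, exactly the systems $M(\cF)$, where $\cF$ is an antichain of irreducible systems. Distinct antichains give non-isomorphic systems.
\end{theorem}

\begin{proof}
By Proposition \ref{exist}, it remains to show that $M$ is some $M(\cF)$. Let $\cF$ consist of the minimal irreducible systems which do not embed in $M$. The age of $M$ is contained in $\cK(\cF)$. By Fra\"iss\'e's Theorem it suffices to embed each $B=(V_B,W_B,\mu_B)\in\cK(\cF)$ in $M$. We use induction on $\dim V_B$.

Since $W$ is infinite, we may assume that $\mu_B$ is surjective and that $V_B\neq0$. If $B$ is irreducible, then it embeds in $M$ by the choice of $\cF$. Otherwise there are non-zero $f,g$ such that $f\otimes g$ and $g\otimes f$ vanish on $\ker\mu_B$.

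Suppose first that $g$ is a multiple of $f$. Let $U=\ker f$ and choose $v$ with $f(v)=1$. In the decomposition \eqref{split} of $T(U+\K v)$, the map $f\otimes f$ gives the coefficient of $v\otimes v$. As this vanishes on $\ker\mu_B$, we have
\[ W_B=W_0\oplus\F q(v),\qquad\text{where }W_0=\mu_B(T(U))+U^\sharp\circ v. \]
By induction we may regard $(U,W_0)$ as a subsystem of $M$. Lemma \ref{prescribe} gives $y\in V$ with $t\circ y=t\circ v$ for all $t\in U^\sharp$ and $q(y)\notin W_0$. In particular $y\notin U$. Sending $v$ to $y$ and $q(v)$ to $q(y)$ embeds $B$ in $M$.

Suppose now that $f$ and $g$ are independent. Let $U=\ker f\cap\ker g$, and choose $v,x$ with $f(v)=g(x)=1$ and $f(x)=g(v)=0$. Then $T(V_B)=T_0\oplus X$, where
\[ T_0=T(U+\K v)+T(U+\K x),\qquad X=\{u\otimes v+v\otimes u':(u,u')\in(\K x)^\sharp\}. \]
The common kernel of $f\otimes g$ and $g\otimes f$ in $T(V_B)$ is $T_0$, so $\ker\mu_B\subseteq T_0$. Putting $W_0=\mu_B(T_0)$, we see that $\mu_B$ is injective on $X$ and that $W_B=W_0\oplus\mu_B(X)$.

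By induction, $(U+\K v,W_0)$ and $(U+\K x,W_0)$ embed in $M$. By homogeneity we may assume that the embeddings agree on $A=(U,W_0)$, and we identify these systems with their images. Then $v$ and $x$ are points over $A$. Proposition \ref{key} allows us to assume that, in $M$, we have $t\circ v\notin W_0$ for all non-zero $t\in(\K x)^\sharp$. In particular $b(x,v)\notin W_0$, so $v\notin U+\K x$. The two embeddings therefore extend to an embedding of $B$.
\end{proof}

\section{The group case}

In this section $p=2$ and all systems are symmetric. For a basis $(e_i)$ of $V$, the space $T(V)$ has the basis consisting of the $e_i\otimes e_i$ and the $e_i\otimes e_j+e_j\otimes e_i$ with $i<j$. Thus a system is just a quadratic map $q:V\to W$ with no non-trivial zero.

Let $\cG$ be the class of groups of exponent dividing 4 in which all involutions are central. For $G\in\cG$, the set $W=\{g:g^2=1\}$ is a central subgroup, and both $W$ and $V=G/W$ are elementary abelian. The map $q(gW)=g^2$ is quadratic, with $b(gW,hW)=[g,h]$. It defines a system $M(G)$, and embeddings of groups induce embeddings of systems. The following correspondence is standard (compare \cite{CSW}).

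\begin{lemma}\label{dict}
Every system is isomorphic to $M(G)$ for some $G\in\cG$. For $G,G'\in\cG$, each embedding or isomorphism $M(G)\to M(G')$ is induced by an embedding or isomorphism $G\to G'$, respectively. Moreover, $G$ is homogeneous if and only if $M(G)$ is.
\end{lemma}

\begin{proof}
Given $q$, choose a bilinear map $c:V\times V\to W$ with $c(v,v)=q(v)$. The multiplication $(v,w)(v',w')=(v+v',w+w'+c(v,v'))$ on $V\times W$ gives the required group.

If $g_i\in G$ are lifts of a basis $(e_i)$ of $V$, then $G$ is presented by the central subgroup $W$ and the $g_i$, subject to $g_i^2=q(e_i)$ and $[g_i,g_j]=b(e_i,e_j)$. Hence an embedding $\phi:M(G)\to M(G')$ lifts to $G$, and the image of $g_i$ may be any lift of $\phi(e_i)$. The lift is injective, and is surjective if $\phi$ is.

Every finite subsystem $(U,W_0)$ of $M(G)$ is $M(H)$, where $H$ is generated by $W_0$ and lifts of a basis of $U$. So if $G$ is homogeneous, then so is $M(G)$. Conversely, let $M(G)$ be homogeneous, and let $\psi:H\to H'$ be an isomorphism between finite subgroups of $G$. The induced isomorphism extends to an automorphism $\phi$ of $M(G)$. Choose the basis $(e_i)$ to include a basis of $HW/W$, lift the latter inside $H$, and send these lifts to their images under $\psi$. The resulting lift of $\phi$ extends $\psi$.
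\end{proof}

The irreducible groups defined in the introduction all lie in $\cG$. For example, $Q_8$ is irreducible, while $C_4\times C_4$ is not.

\begin{lemma}\label{irr}
A finite group $H\in\cG$ is irreducible if and only if $M(H)$ is irreducible.
\end{lemma}

\begin{proof}
The Frattini subgroup $\Phi(H)$ is generated by the squares, and so equals $W[V]$. We may therefore assume that $W=\Phi(H)$ and $V\neq0$. On $T(V)$ the maps $f\otimes g$ and $g\otimes f$ coincide, and they send $v\otimes v$ to $f(v)g(v)$. They vanish on $\ker\mu$ if and only if $fg=\lambda q$ for some linear map $\lambda:W\to\F$.

If this holds with $f,g\neq0$, then $H/\ker\lambda$ is a central extension of $V$ by $C_2$ with squaring map $fg$. It is the direct product of an elementary abelian group with $C_4$ if $f=g$, and with $D_8$ otherwise. Conversely, suppose that $H$ maps onto $Q\in\{C_4,D_8\}$. Then $W$ maps onto $\Phi(Q)\cong\F$, and $V$ maps onto $Q/\Phi(Q)$. The squaring map $Q/\Phi(Q)\to\Phi(Q)$ is a product of two non-zero linear forms, and pulling these back gives $fg=\lambda q$.
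\end{proof}

\begin{theorem}[Classification Theorem for groups]\label{groups}
Let $\cF$ be an antichain of irreducible groups. The finite groups in $\cG$ with no subgroup in $\cF$ form a Fra\"iss\'e class, whose limit $G(\cF)$ is an infinite homogeneous group of class $2$ and exponent $4$. Conversely, every infinite non-abelian homogeneous nilpotent group of exponent $4$ is isomorphic to $G(\cF)$ for a unique $\cF$.
\end{theorem}

\begin{proof}
By Lemmas \ref{dict} and \ref{irr} we may identify $\cF$ with an antichain of irreducible systems. The group whose system is $M(\cF)$ is then homogeneous with the stated age. It is infinite and non-abelian because $M(\cF)$ has infinite rank.

Conversely, let $G$ be as in the statement. Being nilpotent, it has a central involution. By homogeneity all its involutions are central, so $G\in\cG$ and $M(G)$ is homogeneous. The space $W$ is infinite by Lemma \ref{chev}, and $b\neq0$. Hence $M(G)$ has infinite rank by Lemma \ref{trans}(iii), and Theorem \ref{systems} applies.
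\end{proof}

The finite non-abelian homogeneous 2-groups are $Q_8$ and the Sylow 2-subgroup of $\mathrm{PSU}_3(4)$, of order 64 \cite{CF00,Li}. With these, Theorem \ref{groups} supplies the groups left undetermined in \cite{CF91}. It also settles how they are related to one another.

\begin{corollary}\label{cons}
\leavevmode
\begin{enumerate}
\item $G(\cF)$ embeds in $G(\cF')$ if and only if every member of $\cF'$ has a subgroup in $\cF$.
\item One of the groups $G(\cF)$ embeds in all the others. Its age consists of the finite groups in $\cG$ each of whose subgroups is elementary abelian or maps onto $C_4$ or $D_8$.
\item Let $H,H_1,\dots,H_n\in\cG$ be finite. Then $H$ embeds in every $G(\cF)$ in which $H_1,\dots,H_n$ embed if and only if each irreducible subgroup of $H$ embeds in some $H_i$. In particular, this relation is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
A countable group embeds in a homogeneous group precisely when its age is contained in the age of that group, and (i) follows. For (ii), take $\cF$ to consist of all minimal irreducible groups. Every finite group in $\cG$ is the direct product of an elementary abelian group and a group with $W=W[V]$, which gives the description of the age. In (iii), sufficiency is immediate. For necessity, take $\cF$ to consist of the minimal irreducible groups which embed in no $H_i$.
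\end{proof}

\section{Homogeneity of nil rings}

Rings are associative, and the signature has no identity element. We consider nil rings $R$ with $pR=0$. If $R^2=0$, then $R$ is called \emph{null}; it is merely an $\F$-space, and so is homogeneous. Our first lemma goes back to Berline and Cherlin \cite{BC1,BC2}, and we include a proof for completeness.

\begin{lemma}\label{cube}
Let $R$ be a homogeneous nil ring with $pR=0$. Then $W=\{u:u^2=0\}$ is the two-sided annihilator of $R$, and $R^2\subseteq W$.
\end{lemma}

\begin{proof}
Suppose that $u^2=0$ and $uv\neq0$. Let $w$ be the last non-zero term of the sequence $uv,uvu,uvuv,\dots$. Then $w=us$ for some $s\in R$, and $uw=wu=w^2=0$. Since $R$ is nil, $u\notin uR$. Hence $u$ and $w$ span a null ring of dimension 2, and some automorphism of $R$ interchanges them. This gives $u\in wR\subseteq uR$, a contradiction. Thus $uR=0$, and dually $Ru=0$.

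If $x^n=0$ with $n\geq4$, then $x^{n-2}\in W$, and so $x^{n-1}=0$. Hence $x^3=0$ and $x^2\in W$ for all $x$. It follows that $xy+yx\in W$, whence $(xy)^2=x(yx)y=-x^2y^2=0$.
\end{proof}

Such a ring therefore determines a bilinear system $(R/W,W,\mu)$, where $\mu(u\otimes x)=ux$. Conversely, a bilinear system $N$ determines a ring $R(N)=V\oplus W$, with product $(v,w)(v',w')=(0,\mu(v\otimes v'))$. The proof of Lemma \ref{dict} applies to these rings, using the relations $g_ig_j=\mu(e_i\otimes e_j)$. Thus $R(N)$ determines $N$, and $R(N)$ is homogeneous if and only if $N$ is. In a bilinear system we shall write $ux$ for $\mu(u\otimes x)$.

In contrast with groups, these systems need not have infinite rank. Let $\Theta$ consist of $\tfrac12$ if $p$ is odd, together with one element from each conjugate pair $\{\theta,\bar\theta\}\subseteq\F_{p^2}\setminus\F$ with $\theta+\bar\theta=1$. So $|\Theta|=(p+1)/2$ for odd $p$, and $|\Theta|=1$ for $p=2$. The \emph{kind of} $\theta\in\Theta$ is the symmetric kind if $\theta=\frac12$, and the Hermitian kind otherwise. Given a system $M$ of this kind, we define a bilinear system $M^\theta$ on the same spaces by
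\[ ux=b(\theta u,x)=\mu(\theta\,u\otimes x+\bar\theta\,x\otimes u). \]
Note that $uu=q(u)$. Putting $\sigma=\bar\theta/\theta$, we have $\theta=(1+\sigma)^{-1}$ and
\begin{equation}\label{twist}
xu=(\sigma u)x\qquad(u,x\in V).
\end{equation}

\begin{lemma}\label{theta}
If $V\neq0$, then $M^\theta$ determines $\theta$ and the isomorphism type of $M$. Moreover, $M^\theta$ is homogeneous if and only if $M$ is.
\end{lemma}

\begin{proof}
As $dd\neq0$ for $d\neq0$, equation \eqref{twist} determines the action of $\sigma$ on $V$. Its minimal polynomial determines $\theta\in\Theta$. Also $\K=\F(\sigma)$, so every isomorphism $M^\theta\to M'^\theta$ is $\K$-linear. It preserves $q$, and hence $\mu$. The isomorphisms $M^\theta\to M'^\theta$ and $M\to M'$ are therefore the same.

Subsystems of $M$ are subsystems of $M^\theta$, so homogeneity passes from $M^\theta$ to $M$. In the symmetric kind the subsystems coincide. In the Hermitian kind, let $\phi:(U,W_0)\to(U',W_0')$ be an isomorphism between finite subsystems of $M^\theta$. For $u_1,u_2\in U$ we have
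\[ q(u_1+\theta u_2)=u_1u_1+\theta\bar\theta\,u_2u_2+u_2u_1. \]
This element lies in $W_0$, and $\phi$ sends it to $q(\phi u_1+\theta\phi u_2)$. In particular, $u_1+\theta u_2=0$ if and only if $\phi u_1+\theta\phi u_2=0$. Hence $\phi$ extends to an isomorphism $(\K U,W_0)\to(\K U',W_0')$ between subsystems of $M$. So if $M$ is homogeneous, then $\phi$ extends to an automorphism.
\end{proof}

Since abelian groups are amenable, $V$ carries a translation-invariant, finitely additive probability measure defined on all subsets. We fix one.

\begin{lemma}\label{measure}
Let $(V,W,\mu)$ be a system with $V\neq0$ in which $b(h,V)$ is infinite for all $h\neq0$. Let $\ell:V\to W$ be $\F$-linear, let $c\in\F$, and let $W_0$ be a finite subspace of $W$. If $c\neq0$ or $\ell(V)$ is infinite, then $E=\{x:\ell(x)+cq(x)\in W_0\}$ has measure zero.
\end{lemma}

\begin{proof}
If $c=0$, then $E$ is a subgroup of infinite index. Let $c\neq0$, and suppose that $E$ has positive measure. As $V$ is infinite, $E\cap(E-h)$ has positive measure for some $h\neq0$. Every $x$ in this intersection satisfies $\ell(h)+cq(h)+cb(h,x)\in W_0$. So the intersection lies in a coset of $\{x:b(h,x)\in W_0\}$, a subgroup of infinite index. This is a contradiction.
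\end{proof}

\begin{proposition}\label{degenerate}
Let $N=(V,W,\mu)$ be a homogeneous bilinear system with $V\neq0$ and $W$ infinite. Then either $N$ has infinite rank, or $N=M^\theta$ for some $\theta\in\Theta$ and some homogeneous system $M$ of infinite rank.
\end{proposition}

\begin{proof}
We first show that $b\neq0$. Otherwise $2q(u)=b(u,u)=0$, so $p=2$, the product is commutative, and $q$ is a linear bijection. Put $u*x=q^{-1}(ux)$. This is a commutative bilinear operation on $V$ with $u*u=u$. Transferring Lemma \ref{trans}(ii) along $q$, we see that $u*x$ lies in the span of $u$ and $x$, and that $\Gamma$ is transitive on independent pairs. Hence there is a constant $\alpha\in\F$ with $u*x=\alpha(u+x)$ for all independent $u,x$. The equation $u*(u+x)=u+u*x$ gives $\alpha=1$. But then $u*(x+y)\neq u*x+u*y$ for independent $u,x,y$, a contradiction. By Lemma \ref{trans}(iii), we may now use Lemma \ref{measure}.

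We claim that if $\pi:V\times V\to W$ is bilinear and $\Gamma$-equivariant, and $\pi(u,V)$ is finite for all $u$, then $\pi=0$. Indeed, $\pi(u,V)\subseteq\F q(u)$ by Lemma \ref{trans}(ii). Fix $x$, and let $\ell(u)=\pi(u,x)$. Each $u\notin\ker\ell$ satisfies $\ell(u)=cq(u)$ for some $c\neq0$, so the complement of $\ker\ell$ has measure zero. As a proper subgroup has measure at most $\frac12$, the claim follows. By the claim and the transitivity of $\Gamma$, both $uV$ and $Vu$ are infinite for all $u\neq0$.

Suppose that $N$ does not have infinite rank. Then
\[ L=\{t\in V\times V:t\circ V\text{ is finite}\} \]
is a non-zero $\Gamma$-invariant subspace, which meets $V\times0$ and $0\times V$ trivially. By transitivity, both its projections equal $V$. Hence $L=\{(\sigma u,-u):u\in V\}$ for a linear bijection $\sigma$ commuting with $\Gamma$. Applying the claim to $\pi(u,x)=(\sigma u)x-xu$, we obtain \eqref{twist}.

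Let $D$ be the ring of linear maps $V\to V$ which commute with $\Gamma$. By transitivity, each non-zero element of $D$ is bijective. Fix $e\in D$ and $u\neq0$. For any $x$, the element $(eu)x$ is fixed by the stabiliser of $u$ and $x$. By Lemma \ref{trans}(ii), it lies in the span of $q(u)$, $q(x)$, $ux$ and $xu=(\sigma u)x$. Thus $V$ is the union of the finitely many sets
\[ \{x:((e-\alpha-\beta\sigma)u)x+cq(x)\in\F q(u)\}\qquad(\alpha,\beta,c\in\F). \]
One of them has positive measure, and for this one Lemma \ref{measure} forces $(e-\alpha-\beta\sigma)u=0$. Hence $e=\alpha+\beta\sigma$. So $D=\F+\F\sigma$ is a field of order $p$ or $p^2$.

Two applications of \eqref{twist} give $ux=(\sigma u)(\sigma x)$, that is, $u(\sigma x)=(\sigma^{-1}u)x$. If $m$ is the minimal polynomial of $\sigma$, then $(m(\sigma^{-1})u)x=u(m(\sigma)x)=0$ for all $u,x$, and so $m(\sigma^{-1})=0$. Also $\sigma\neq-1$, because $b(u,x)=((1+\sigma)u)x$. Hence either $\sigma=1$ and $p$ is odd, or $|D|=p^2$ and $\sigma^{-1}=\bar\sigma$. In both cases $(cu)x=u(\bar cx)$ for all $c\in D$.

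The element $\theta=(1+\sigma)^{-1}$ satisfies $\theta+\bar\theta=1$. Identify $D$ with the appropriate field $\K$ in such a way that $\theta\in\Theta$. The product of $N$ is then an $\F$-linear map on the tensor product $V\otimes V$ over $\K$. Its restriction to $T(V)$ is a system $M$ of the kind of $\theta$, with the same maps $q$ and $b$. Since $b(\theta u,x)=((1+\sigma)\theta u)x=ux$, we have $N=M^\theta$. Finally, $M$ is homogeneous by Lemma \ref{theta}, and has infinite rank by Lemma \ref{trans}(iii).
\end{proof}

\begin{theorem}[Classification Theorem for nil rings]\label{rings}
The following are pairwise non-isomorphic infinite homogeneous nil rings of characteristic $p$:
\begin{enumerate}
\item the null ring of dimension $\aleph_0$;
\item $R(M(\cF))$, where $\cF$ is an antichain of irreducible bilinear systems;
\item $R(M(\cF)^\theta)$, where $\theta\in\Theta$ and $\cF$ is an antichain of irreducible systems of the kind of $\theta$.
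\end{enumerate}
Conversely, each infinite homogeneous nil ring of characteristic $p$ appears in this list, up to isomorphism.
\end{theorem}

\begin{proof}
The rings are homogeneous by Proposition \ref{exist} and Lemma \ref{theta}. These results also show that there are no repetitions within (ii) or within (iii). The families are disjoint, since \eqref{twist} fails in a bilinear system of infinite rank.

Conversely, by Lemma \ref{cube} an infinite homogeneous nil ring of characteristic $p$ is $R(N)$ for a homogeneous bilinear system $N$. Here $W$ is infinite by Lemma \ref{chev}. If $V=0$ we have case (i). Otherwise we apply Proposition \ref{degenerate} and Theorem \ref{systems}.
\end{proof}

The commutative rings in the list are the null ring and those in (iii) with $\theta=\frac12$. In particular, the latter are the only infinite non-null commutative examples, and they occur exactly for the odd primes treated by the construction in \cite{SW84}. Our argument does not cover the rings of non-prime characteristic studied in \cite{BC3}.

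\begin{open}
Is there a corresponding classification of the homogeneous nil rings of characteristic $p^n$ for $n\geq2$?
\end{open}

\section{Inverse semigroups with nilpotent subgroups}

As in \cite{QG}, we call an inverse semigroup a \emph{HIS} if it is homogeneous in the signature with inversion. A Clifford semigroup is a strong semilattice of groups $[Y;G_\alpha;\psi_{\alpha,\beta}]$. We write $[Y;G]$ for the one with $G_\alpha\cong G$ for all $\alpha$ and $\psi_{\alpha,\beta}$ trivial for all $\alpha>\beta$. The \emph{spined product} $S_1\bowtie S_2$ of two Clifford semigroups over $Y$ is formed by taking direct products of the corresponding groups and connecting morphisms. We need the following results of Quinn-Gregson, numbered as in \cite{QG}.

\begin{enumerate}[label=(Q\arabic*)]
\item A periodic HIS is Clifford. Its semilattice is homogeneous, and its maximal subgroups are isomorphic homogeneous groups (Theorem 3.16 and Corollary 4.5).
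\item In a periodic HIS we have $G_\alpha=I_\alpha\times K_\alpha^*$, where the factors have coprime orders and isomorphism types independent of $\alpha$. For $\alpha>\beta$, the morphism $\psi_{\alpha,\beta}$ maps $I_\alpha$ onto $I_\beta$ and is trivial on $K_\alpha^*$ (Theorem 4.27).
\item Let $S_1$ and $S_2$ be periodic Clifford semigroups over $Y$, each with isomorphic maximal subgroups, such that element orders in $S_1$ are coprime to those in $S_2$. If $S_1\bowtie S_2$ is a HIS, then so are $S_1$ and $S_2$. If $S_1$ is a HIS and $S_2$ is $Y\times G$ or $[Y;G]$ with $G$ homogeneous, then $S_1\bowtie S_2$ is a HIS (Lemmas 4.9 and 4.29, Propositions 4.16 and 4.37).
\item If $G_\alpha\cong G$ for all $\alpha$, and the $\psi_{\alpha,\beta}$ with $\alpha>\beta$ are all bijective or all trivial, then the semigroup is isomorphic over $Y$ to $Y\times G$ or $[Y;G]$, respectively (Lemmas 4.30 and 4.38).
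\end{enumerate}

We also use the fact that a non-abelian homogeneous nilpotent $p$-group has $p=2$ and exponent 4 \cite{CF91}. The periodic commutative HIS are listed in \cite[Theorem 5.9]{QG}, and we can now extend that list from abelian to nilpotent maximal subgroups.

\begin{lemma}\label{hopf}
Let $P$ be a non-abelian homogeneous nilpotent $2$-group. Then every surjective endomorphism of $P$ is injective.
\end{lemma}

\begin{proof}
We may assume that $P$ is infinite, so that $P=G(\cF)$. Let $\psi$ be an endomorphism with non-trivial kernel. The kernel contains an involution, which equals $g^2$ for some $g$ by Lemma \ref{trans}(i). Then $\psi(g)^2=1$, so $\psi(g)$ is central and the kernel contains every commutator $[g,h]$. By Lemma \ref{trans}(iii) it contains $W$. The image of $\psi$ is therefore abelian.
\end{proof}

\begin{theorem}\label{his}
Let $C$ be a periodic commutative HIS over a semilattice $Y$, all of whose elements have odd order. Let $P$ be $Q_8$, the Sylow $2$-subgroup of $\mathrm{PSU}_3(4)$, or one of the groups $G(\cF)$. Then
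\[ C\bowtie(Y\times P)\qquad\text{and}\qquad C\bowtie[Y;P] \]
are HIS. Conversely, each periodic non-commutative HIS with nilpotent maximal subgroups has one of these two forms, up to isomorphism.
\end{theorem}

\begin{proof}
The first statement follows from (Q3). For the converse, let $S$ be such a HIS. By (Q1) it is Clifford, and its maximal subgroups are isomorphic to a non-abelian homogeneous nilpotent group $G$. The Sylow subgroups of $G$ are characteristic, and hence homogeneous. Thus $G=A\times P$, where $A$ is abelian with all elements of odd order and, by Theorem \ref{groups}, $P$ is one of the listed groups.

The connecting morphisms respect this decomposition. So $S\cong C\bowtie S_2$, where $C$ has maximal subgroups isomorphic to $A$, and $S_2$ has maximal subgroups isomorphic to $P$. Both are HIS by (Q3). As $P$ is a 2-group, (Q2) shows that the connecting morphisms of $S_2$ with $\alpha>\beta$ are all trivial or all surjective. In the second case they are bijective by Lemma \ref{hopf}. The result now follows from (Q4).
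\end{proof}

\end{document}
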